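\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Sample compression for balls in graphs by sweeping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalopin, Chepoi, Mc~Inerney, Ratel, and Vax\`es proved that balls have proper labeled sample compression schemes of size $22$ in cube-free median graphs, $6$ in trees of cycles, $4$ in interval graphs, $3$ in cycles, and $2$ in trees. We give a short proof of these results. At most two vertices of the sample specify a circular list of balls, one of which fits the sample and in which every vertex of the graph occupies consecutive positions. One more vertex then selects a correct ball from the list. The argument also lowers the sizes, to $3$ for cube-free median graphs and interval graphs, and to $2$ for all outerplanar graphs, which include trees of cycles.
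\end{abstract}

\maketitle

\section{Introduction}

A sample compression scheme, a notion due to Littlestone and Warmuth~\cite{LW}, replaces a labeled sample by a few of its elements, from which all the labels can be recovered. For balls in a graph $G$, a sample consists of a set $X^+$ of vertices inside an unknown ball and a set $X^-$ of vertices outside it. The scheme is proper if the retained vertices determine a ball of $G$ that contains $X^+$ and avoids $X^-$. Floyd and Warmuth~\cite{FW} asked whether $O(d)$ elements suffice for every family of VC-dimension $d$, when properness is not required.

Chalopin, Chepoi, Mc~Inerney, Ratel, and Vax\`es~\cite{CCMRV} constructed proper schemes of constant size for balls in several classes of graphs. Their two most involved constructions concern cube-free median graphs and trees of cycles. The first confines the center of the ball to a region of a grid, and uses sixteen further vertices to control eight halfstrips around it. The second locates the center in the tree of blocks, and then decodes its position on a cycle by a case analysis. We show that both can be replaced by a search along a line or a circle.

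\subsection*{Our results}
Let $\B(G)$ be the family of all balls of $G$, and $\B_r(G)$ the family of those of radius $r$. As in~\cite{CCMRV}, the retained vertices form a vector, unless the scheme is said to be \emph{without information}, in which case they form a set.

\begin{theorem}\label{thm:main}
There are proper labeled sample compression schemes
\begin{enumerate}
\item of size $3$ for $\B(G)$, if $G$ is a cube-free median graph;
\item of size $2$ for $\B(G)$ and for each $\B_r(G)$, if $G$ is outerplanar;
\item of size $3$ for $\B(G)$ and for each $\B_r(G)$, if $G$ is an interval graph;
\item without information for $\B(G)$, of size $3$ if $G$ is outerplanar, and of size $2$ if $G$ is a tree.
\end{enumerate}
\end{theorem}

Part (1) is proved in~\cite{CCMRV} with size $22$, and part (3) with size $4$. Part (2) is proved there with size $6$ for $\B(G)$ in trees of cycles, and with size $2$ for $\B_r(G)$ in trees. Part (4) is proved there for cycles and trees. Theorem~\ref{thm:main} thus contains all the exact schemes announced in the abstract of~\cite{CCMRV}. The approximate scheme announced there is treated in Section~\ref{sec:hyp}. We do not revisit the additional results of that paper on split graphs, on planar graphs, or on $\B_r(G)$ in trees without information.

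The theorem also answers three questions from~\cite{CCMRV}. The sizes for trees of cycles and interval graphs can be lowered. Trees of cycles have proper schemes for balls of a given radius. Finally, a cycle with pendant paths (a spider) has a proper scheme of size $3$ without information.

The proof has one general step (Section~\ref{sec:sweeps}) and one geometric observation for each class. In an outerplanar graph, comparing the distances to two vertices cuts the outer circle into two arcs. In a cube-free median graph, a smallest ball fitting the sample is centered halfway between two vertices of $X^+$, and these halfway points lie on a line. The proof of part (1) consists of Sections~\ref{sec:sweeps} and~\ref{sec:median} only. No result of~\cite{CCMRV} is used.

\subsection*{Related work}
Our general step is an abstract form of the \emph{center designator}, which was introduced in~\cite{CCMRV} for balls of a given radius in trees. Also from that paper are the idea of moving the center into an interval and embedding this interval in the grid, the choice of two extreme segments in interval graphs, and the schemes in Propositions~\ref{prop:tree} and~\ref{prop:hyp}. Our contribution is to reduce all three classes to a single use of a designator. The proof of Lemma~\ref{lem:arc} rests on the familiar connectedness of additively weighted Voronoi cells (see, e.g.,~\cite{GKMSW}). Lemma~\ref{lem:center} is a local Helly argument, inspired by the Helly property of half-balls in absolute retracts of bipartite graphs~\cite{BDS}.

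Bourneuf, Hodor, Micek, and Rambaud~\cite{BHMR} obtained proper vector schemes of size $4t+7$ for balls in graphs of treewidth $t$, and of size $4t+3$ for cliquewidth $t$. Both parameters are unbounded on cube-free median graphs, which include the grids. For arbitrary families of VC-dimension $d$, Moran and Yehudayoff~\cite{MY} gave schemes of size $2^{O(d)}$, and Cai et al.~\cite{Cai} gave schemes of size $O(d^2\log^2 d)$. Chernikov~\cite{Che} showed that size $2^{O(d)}$ can be achieved by proper schemes. These general bounds do not yield the constants of~\cite{CCMRV}.

\section{Definitions}

\subsection*{Samples and compression schemes}
Let $V$ be a finite set and $\C\subseteq 2^V$. A \emph{sample} $X=(X^+,X^-)$ is a pair of disjoint subsets of $V$, viewed as a set of positive and negative \emph{signed vertices}. A set $B\subseteq V$ \emph{agrees} with a positive vertex if it contains it, and with a negative vertex if it does not. It \emph{realizes} $X$ if it agrees with every element of $X$. A sample is \emph{realizable} if some member of $\C$ realizes it.

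A \emph{proper labeled sample compression scheme} (\emph{proper LSCS}) of size $k$ for $\C$ is a pair of maps $(\alpha,\beta)$ with the following properties. For each realizable $X$, the \emph{compressor} $\alpha$ returns a vector with $k$ coordinates, each holding a signed vertex of $X$ or the blank symbol $*$. Repetitions are allowed. From this vector, the \emph{reconstructor} $\beta$ returns a member of $\C$ that realizes $X$. In a scheme \emph{without information}, $\alpha(X)$ is instead an unordered set of at most $k$ signed vertices of $X$. Both maps know the graph and any choices fixed in advance, such as a drawing. In particular, we fix a linear order $<$ on $V$. This is the model of~\cite{CCMRV}, except that we never need to return the empty set.

\subsection*{Graphs}
Graphs $G=(V,E)$ are finite, simple, and connected, with distance function $d$. For an integer $r\ge0$, the \emph{ball} $B_r(x)$ is the set $\{w: d(x,w)\le r\}$. The \emph{interval} $I(u,v)$ is the set $\{x: d(u,x)+d(x,v)=d(u,v)\}$. A \emph{median} of $u,v,w$ is a vertex of $I(u,v)\cap I(v,w)\cap I(w,u)$. A graph is \emph{median} if every triple has exactly one median, and it is \emph{cube-free} if, in addition, it has no isometric $3$-cube.

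\section{Sweeps}\label{sec:sweeps}

An \emph{arc} of a circularly ordered finite set is a set of consecutive elements, possibly empty or everything. A \emph{sweep} is a non-empty circular sequence $(B_i)_{i\in\ZZ/m\ZZ}$ of subsets of $V$ such that $\{i: w\in B_i\}$ is an arc for every $w\in V$. A linear sequence in which each vertex occupies consecutive positions is a sweep, when read circularly.

The complement of an arc is an arc. Hence, for any signed vertex $t$, the indices $i$ for which $B_i$ agrees with $t$ form an arc. If this arc is neither empty nor everything, then it has a last index $i$, and we say that $t$ \emph{designates} $B_i$.

\begin{lemma}\label{lem:designate}
If some but not all terms of a sweep realize $X$, then an element of $X$ designates a term that realizes $X$.
\end{lemma}

\begin{proof}
Choose $i$ such that $B_i$ realizes $X$ and $B_{i+1}$ does not. Some $t\in X$ agrees with $B_i$ and not with $B_{i+1}$, and so $t$ designates $B_i$.
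\end{proof}

Suppose that we have attached a sweep $\Sigma(A)$ of members of $\C$ to certain vectors $A$, each having $k$ coordinates that are signed vertices or $*$. Call $A$ an \emph{anchor} of $X$ if its non-blank coordinates belong to $X$ and some term of $\Sigma(A)$ realizes $X$. If every realizable sample has an anchor, then we can define the following maps.

\subsection*{The compressor $\alpha(X)$}
Choose an anchor $A$ of $X$. If all terms of $\Sigma(A)$ realize $X$, set $\alpha(X):=(A,*)$. Otherwise, set $\alpha(X):=(A,t)$, where $t\in X$ is given by Lemma~\ref{lem:designate}.

\subsection*{The reconstructor $\beta(Y)$}
For $Y=(A,*)$, return any term of $\Sigma(A)$. For $Y=(A,t)$, return the term of $\Sigma(A)$ designated by $t$.

\medskip
In both cases the returned set realizes $X$, which proves the following.

\begin{proposition}\label{prop:sweep}
If every realizable sample has an anchor with $k$ coordinates, then $\C$ has a proper LSCS of size $k+1$.
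\end{proposition}

The balls $B_0(x)$, $x\in V$, listed in any fixed order, form a sweep $\Sigma_0$. If $X$ is realized by a ball $B_r(x)$ and $|X^+|\le1$, then $X$ is realized by a term of $\Sigma_0$, namely $X^+$ if $X^+\neq\varnothing$, and $B_0(x)$ otherwise. For $\C=\B(G)$, we always attach $\Sigma_0$ to the blank vector $(*,\dots,*)$. \emph{Thus, for $\B(G)$, we only need to find anchors when $|X^+|\ge2$.}

\section{Trees, cycles, and trees of cycles}\label{sec:outer}

A graph is \emph{outerplanar} if it can be drawn with its vertices on a circle and its edges as non-crossing chords (see~\cite{BK}). A \emph{tree of cycles} is a graph whose blocks are cycles or edges. Such graphs, and in particular trees and cycles, are outerplanar. In this section $G$ is outerplanar, and $V$ is circularly ordered by a fixed drawing.

\begin{lemma}\label{lem:arc}
For all $s,w\in V$ and $c\in\ZZ$, the set $H=\{x\in V: d(x,w)\le d(x,s)-c\}$ is an arc.
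\end{lemma}

\begin{proof}
The quantity $d(x,w)-d(x,s)$ cannot increase when $x$ takes a step along a shortest path to $w$, and cannot decrease when $x$ takes a step along a shortest path to $s$. Thus every vertex of $H$ is joined to $w$ by a path in $H$, and every vertex of $V\setminus H$ is joined to $s$ by a path in $V\setminus H$. If $H$ were not an arc, then four vertices around the circle would lie alternately in $H$ and in $V\setminus H$. We would obtain two vertex-disjoint paths with alternating ends, and these would cross in the disk.
\end{proof}

\begin{proposition}\label{prop:outer}
For any outerplanar graph $G$ and any $r\ge 0$, the families $\B(G)$ and $\B_r(G)$ have proper LSCS of size $2$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:sweep} with $k=1$. For $\B(G)$, attach to a positive vertex $s$ the sequence
\[
\Sigma(s):=\bigl(B_{d(x,s)}(x)\bigr)_{x\in V}.
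\]
It is a sweep by Lemma~\ref{lem:arc} with $c=0$. If a ball centered at $x$ realizes $X$, and $s$ is a vertex of $X^+$ farthest from $x$, then $B_{d(x,s)}(x)$ also realizes $X$. Hence $s$ is an anchor.

For $\B_r(G)$, let $\Sigma(*)$ consist of a single ball of radius $r$. For a signed vertex $s$, put $c=0$ if $s$ is positive and $c=1$ if it is negative. Let $\Sigma(s)$ list, in circular order, the balls $B_r(x)$ with $d(x,s)=r+c$, if there are any. For these centers $x$, the condition $w\in B_r(x)$ reads $d(x,w)\le d(x,s)-c$, so $\Sigma(s)$ is a sweep by Lemma~\ref{lem:arc}. If all balls of radius $r$ realize $X$, then $*$ is an anchor. Otherwise, there is an edge $xy$ such that $B_r(x)$ realizes $X$ and $B_r(y)$ disagrees with some $s\in X$. Then $d(x,s)=r$ if $s$ is positive, and $d(x,s)=r+1$ if $s$ is negative. Hence $s$ is an anchor.
\end{proof}

\subsection*{Schemes without information}
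The next two schemes for $\B(G)$ treat degenerate samples in the same way. If $X^-=\varnothing$, keep nothing and return the ball $V$. If $X^-\ne\varnothing$ and $|X^+|\le1$, then some but not all terms of $\Sigma_0$ realize $X$, and we keep the single signed vertex given by Lemma~\ref{lem:designate}. In the remaining case, where $X^-\neq\varnothing$ and $|X^+|\ge2$, we will keep at least two vertices, so that the reconstructor can tell the cases apart.

\begin{proposition}\label{prop:noinfo}
For any outerplanar graph $G$, the family $\B(G)$ has a proper LSCS of size $3$ without information.
\end{proposition}

\begin{proof}
Take $q\in X^-$ and the anchor $s\in X^+$ found above. The term of $\Sigma(s)$ centered at $q$ does not realize $X$, so some $t\in X$ designates a term that does. We have $t\ne s$, as all terms contain $s$. Keep $\{s,t,q\}$ if $t$ is positive and $t<s$, and keep $\{s,t\}$ otherwise. In each case, the signs, the order $<$, and the number of retained vertices determine the ordered pair $(s,t)$.
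\end{proof}

\begin{proposition}\label{prop:tree}
For any tree $G$, the family $\B(G)$ has a proper LSCS of size $2$ without information.
\end{proposition}

\begin{proof}
Let $B_r(x)$ realize $X$ with $r$ minimum. Then $r\ge1$, and $d(x,v)=r$ for some $v\in X^+$. Let $y$ be the neighbor of $x$ towards $v$, and let $u$ be a vertex of $X^+$ farthest from $y$. The ball $B_{r-1}(y)\subseteq B_r(x)$ does not realize $X$, so $d(y,u)\ge r\ge d(x,u)$. Therefore the $(u,v)$-path passes through $x$ and then $y$, has length $2r-1$ or $2r$, and has $x$ as a middle vertex.

If every ball of radius $r=\lceil d(u,v)/2\rceil$ centered at a middle vertex of this path realizes $X$, keep $\{u,v\}$ and return such a ball. Otherwise, the length is $2r-1$, and $B_r(y)$ contains $X^+$ and some $q\in X^-$. Then $d(x,q)=r+1$ and $d(y,q)=r$, and we keep $\{u,q\}$. This pair determines $B_r(x)$, because $d(u,q)=2r$ and $x$ is the vertex of the $(u,q)$-path at distance $r-1$ from $u$.
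\end{proof}

\section{Cube-free median graphs}\label{sec:median}

Let $G$ be a cube-free median graph. Median graphs are bipartite. Besides this, we need two standard facts about intervals, which are also the starting point of~\cite{CCMRV}.
\begin{itemize}
\item[(M1)] Intervals of median graphs are \emph{gated}~\cite{Mu}: for any $u,v,w\in V$, there is $w'\in I(u,v)$ such that $d(x,w)=d(x,w')+d(w',w)$ for all $x\in I(u,v)$.
\item[(M2)] Every interval of a cube-free median graph embeds isometrically in $\ZZ^2$ with the $\ell_1$-metric~\cite{CM}.
\end{itemize}

The \emph{link} of a vertex $x$ is the graph on the neighbors of $x$ in which two of them are joined if they have a common neighbor other than $x$. It is well known that links are triangle-free; we recall the reason. Suppose that $y_1,y_2,y_3$ form a triangle, and let $z_k\ne x$ be a common neighbor of $y_i$ and $y_j$ for $\{i,j,k\}=\{1,2,3\}$. Uniqueness of medians excludes $K_{2,3}$, so $z_k$ is not adjacent to $y_k$. Hence the $z_k$ are distinct and pairwise at distance $2$. Their median is adjacent to all three, and it completes these seven vertices to a $3$-cube. This cube is isometric, since $G$ is bipartite and an edge between antipodal vertices would create a $K_{2,3}$.

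The first lemma puts the center of a smallest realizing ball in the middle of an interval.

\begin{lemma}\label{lem:center}
Let $|X^+|\ge2$, and let $B_r(x)$ realize $X$ with $r$ minimum. Then there are distinct $u,v\in X^+$ such that $x\in I(u,v)$ and $d(x,u),d(x,v)\in\{r-1,r\}$.
\end{lemma}

\begin{proof}
Clearly $r\ge1$. If $r=1$, then any two vertices of $X^+$ will do, since $G$ has no triangle. So let $r\ge2$, and put $F:=\{p\in X^+: d(x,p)\ge r-1\}$. This set is non-empty by the minimality of $r$. For $p\in F$, let $N_p$ be the non-empty set of neighbors of $x$ in $I(x,p)$.

No vertex $y$ belongs to all the sets $N_p$. Indeed, such a $y$ would be within distance $r-1$ of every vertex of $F$, and also of every vertex of $X^+\setminus F$. Since $B_{r-1}(y)\subseteq B_r(x)$, the ball $B_{r-1}(y)$ would realize $X$, contrary to the minimality of $r$.

If $y,y'\in N_p$ are distinct, then the median of $y,y',p$ is a common neighbor of $y$ and $y'$ that is closer to $p$ than they are, and so differs from $x$. Thus $N_p$ is a clique of the link of $x$, that is, a vertex or an edge. In a triangle-free graph, pairwise intersecting vertices and edges have a common vertex. Consequently, $N_u\cap N_v=\varnothing$ for some $u,v\in F$, which are necessarily distinct.

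The median of $x,u,v$ must then be $x$, as otherwise the first step from $x$ towards this median would lie in $N_u\cap N_v$. Hence $x\in I(u,v)$.
\end{proof}

The second lemma sweeps the middle of an interval. For $u,v\in V$, let
\[
M(u,v):=\bigl\{x\in I(u,v): d(u,x)=\lfloor d(u,v)/2\rfloor\bigr\}.
\]

\begin{lemma}\label{lem:slice}
For any $u,v\in V$ and $r\ge0$, the balls $B_r(x)$, $x\in M(u,v)$, can be ordered into a sweep.
\end{lemma}

\begin{proof}
By (M2), embed $I(u,v)$ in $\ZZ^2$. After a translation and reflections, $u=(0,0)$ and $v$ has non-negative coordinates, and then so does every vertex of $I(u,v)$. The vertices of $M(u,v)$ are therefore of the form $x=(i,h-i)$, where $h=\lfloor d(u,v)/2\rfloor$. Order them by $i$. For $w\in V$, let $w'=(a,b)$ be given by (M1). Then
\[
d(x,w)=|i-a|+|h-i-b|+d(w',w).
\]
The right-hand side is a convex function of $i$, so the vertices $x\in M(u,v)$ with $d(x,w)\le r$ are consecutive.
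\end{proof}

\begin{proposition}\label{prop:median}
For any cube-free median graph $G$, the family $\B(G)$ has a proper LSCS of size $3$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:sweep} with $k=2$. For distinct positive vertices $u,v$ at distance $D$, let $\Sigma(u,v)$ be the sweep of balls centered on $M(u,v)$, of radius
\[
\lceil D/2\rceil\ \text{ if } u<v,\qquad\text{and}\qquad \lfloor D/2\rfloor+1\ \text{ if } v<u.
\]
Given a realizable sample with $|X^+|\ge2$, take $B_r(x)$, $u$, and $v$ as in Lemma~\ref{lem:center}, named so that $d(x,u)\le d(x,v)$. Then $x\in M(u,v)$ and $D\in\{2r-2,2r-1,2r\}$. If $D$ is odd, then both formulas give the radius $r$, so $(u,v)$ is an anchor. If $D$ is even, then $M(u,v)=M(v,u)$, and the sweeps $\Sigma(u,v)$ and $\Sigma(v,u)$ have radii $D/2$ and $D/2+1$ in some order. One of these equals $r$, so $(u,v)$ or $(v,u)$ is an anchor.
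\end{proof}

\section{Interval graphs}\label{sec:interval}

Let $G$ be the intersection graph of closed segments $J_w=[s_w,e_w]$, $w\in V$, of the real line. For a segment $K$, put $B(K):=\{w: J_w\cap K\ne\varnothing\}$. If $r\ge1$, then the union $K_r(x)$ of the segments $J_z$ with $z\in B_{r-1}(x)$ is itself a segment, and $B_r(x)=B(K_r(x))$.

\begin{lemma}\label{lem:antichain}
If no member of a non-empty finite family of closed segments contains another, then the sets $B(K)$, for $K$ in this family, can be ordered into a sweep.
\end{lemma}

\begin{proof}
Ordering the segments by their left ends also orders them by their right ends. A segment $[a,b]$ meets $J_w$ exactly when $a\le e_w$ and $b\ge s_w$. The first condition holds on a prefix of the order, and the second on a suffix.
\end{proof}

\begin{proposition}\label{prop:interval}
For any interval graph $G$ and any $r\ge0$, the families $\B(G)$ and $\B_r(G)$ have proper LSCS of size $3$.
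\end{proposition}

\begin{proof}
For $\B_0(G)$, the sweep $\Sigma_0$ suffices. For $\B_r(G)$ with $r\ge1$, let $\K$ be the family of all segments $K_r(x)$, $x\in V$. For $\B(G)$, let $\K$ be the union of these families over all $r\ge1$.

We apply Proposition~\ref{prop:sweep} with $k=2$. For positive vertices $u,v$, let $\K(u,v)$ consist of the members of $\K$ that meet both $J_u$ and $J_v$. If there are any, let $\Sigma(u,v)$ be the sweep that Lemma~\ref{lem:antichain} gives for the inclusion-minimal members of $\K(u,v)$. For $\B_r(G)$, define $\Sigma(*,*)$ in the same way from the minimal members of $\K$.

We may assume that $X$ is realized by $B(K)$ with $K\in\K$, since for $\B(G)$ only samples with $|X^+|\ge2$ need to be considered. If $X^+=\varnothing$, then any minimal member of $\K$ contained in $K$ also yields a realizing ball, and $(*,*)$ is an anchor. Otherwise, choose $u\in X^+$ with $e_u$ smallest and $v\in X^+$ with $s_v$ largest. Let $K'=[a,b]\subseteq K$ be a minimal member of $\K(u,v)$. For every $p\in X^+$, we have $a\le e_u\le e_p$ and $b\ge s_v\ge s_p$. Hence $X^+\subseteq B(K')\subseteq B(K)$, and $(u,v)$ is an anchor.
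\end{proof}

Propositions~\ref{prop:outer}, \ref{prop:noinfo}, \ref{prop:tree}, \ref{prop:median}, and~\ref{prop:interval} together prove Theorem~\ref{thm:main}.

\section{Hyperbolic graphs}\label{sec:hyp}

The approximate scheme of~\cite{CCMRV} also has a short analysis. Its centers are midpoints of geodesics, so here we regard the edges of $G$ as unit segments and allow any center and any real radius. We assume that the resulting space is \emph{$\delta$-hyperbolic}, that is, any four of its points satisfy
\[
d(u,v)+d(x,z)\le\max\{d(u,z)+d(v,x),\ d(v,z)+d(u,x)\}+2\delta .
\]
A scheme is \emph{$(\rho,\mu)$-approximate} if it returns a ball $B_r(x)$ with $X^+\subseteq B_{r+\rho}(x)$ and $X^-\cap B_{r-\mu}(x)=\varnothing$. The parameters obtained in~\cite{CCMRV}, by means of injective hulls, are $(2\delta,3\delta)$.

\begin{proposition}\label{prop:hyp}
For any $\delta$-hyperbolic graph $G$, the family $\B(G)$ has a $(2\delta,2\delta)$-approximate proper LSCS of size $2$.
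\end{proposition}

\begin{proof}
Samples with $|X^+|\le1$ are handled exactly by $\Sigma_0$, using at most one vertex. Otherwise, keep a pair $u,v\in X^+$ at maximum distance $2r$, and return $B_r(x)$, where $x$ is the midpoint of a $(u,v)$-geodesic. By hyperbolicity, every point $z$ satisfies
\[
d(x,z)\le\max\{d(u,z),d(v,z)\}-r+2\delta .
\]
For $z\in X^+$, this gives $d(x,z)\le r+2\delta$. For the center $z$ of a ball $B_R(z)$ realizing $X$, it gives $d(x,z)\le R-r+2\delta$. Thus $B_{r-2\delta}(x)$ is contained in $B_R(z)$ and avoids $X^-$.
\end{proof}

\section{Perspectives}

Our sizes can be smaller than the VC-dimension, because the order of the coordinates carries information. For instance, balls in a cube-free median graph can shatter four vertices~\cite{CCMRV}. It would be interesting to determine the optimal sizes without information, and in particular whether $2$ suffices for outerplanar graphs.

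Cube-freeness enters our proof twice: the cliques of a link have the Helly property, and the middle of an interval lies on a line. Both can fail in median graphs of higher dimension. Our argument therefore leaves open the question from~\cite{CCMRV} of finding schemes whose size is linear in the dimension. It also leaves open the case of balls of a given radius in cube-free median graphs.

\end{document}
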